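\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\qq}{\langle\bar\psi\psi\rangle}
\begin{document}

\begin{center}
{\Large\bf Stefan-Boltzmann Pressure, Disoriented Backgrounds,\\ and Chiral Symmetry Restoration}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\em
At high $T$ the pressure of QCD tends to that of free quarks and gluons. The soft modes stay strongly coupled, but they hardly show in the pressure.
\begin{center}Could a faint chiral order survive among them at every temperature?\end{center}

I prove a criterion that holds in any reflection positive field theory with an $SU(2)$ symmetry. Suppose that, at a single length $\ell$, the free energy responds weakly to a fixed family of periodic background fields. Then every non-singlet order parameter vanishes with the symmetry breaking source, and every non-singlet correlator falls at least as fast as $\e^{-|x|/\ell}$. The corresponding statement for $U(1)$ is false.

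Free quarks satisfy the criterion when $\ell T$ is large. If continuum QCD has the standard Euclidean properties and obeys the Stefan-Boltzmann law in these backgrounds, then $SU(N_f)_L\times SU(N_f)_R$ is restored exactly above a finite temperature. The pion is screened, with a mass at least proportional to $T$.
\end{abstract}

\section{Introduction}

In 1993 Chang \cite{Chang} pointed out that $\qq$ can vanish in a state that breaks chiral symmetry. From a quantization of the Braaten-Pisarski action \cite{BP} he argued that hot QCD is such a state, with a massless pion at all temperatures. I will give a non-perturbative argument that reaches the opposite conclusion. It covers multiquark order parameters as well as $\qq$.

The usual reason to expect restoration is that quarks have Matsubara frequencies of at least $\pi T$. This is not a proof. In a fluctuating gluon field the Dirac operator has arbitrarily small eigenvalues, and the static magnetic gluons lie beyond perturbation theory \cite{Linde,GPY}. An exponentially small condensate would be missed at every order. Nor does heating always restore a symmetry \cite{Weinberg}. Four-dimensional theories with elementary scalars are now known in which a Higgs phase \cite{BMSW} or a broken global symmetry \cite{HS} persists to infinite temperature. Ref.~\cite{HS} also reports an example, due to Komargodski and Popov, with broken $SU(3)_L\times SU(3)_R$.

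The closest earlier theorem is that of Tomboulis and Yaffe \cite{TY}. They proved chiral restoration in $SU(2)$ lattice gauge theory, at high temperature and fixed spatial lattice spacing. Kogan, Kovner and Shifman \cite{KKS} used QCD inequalities to argue against chiral breaking without a bilinear condensate. Restoration is supported by instanton models \cite{Kovacs} and by simulations at very high $T$ \cite{lattice}, and it is the starting assumption of recent studies of the Dirac spectrum \cite{Giordano}. I know of no derivation in the continuum that controls the non-perturbative modes.

My claim is that one need not solve for those modes: {\em knowing the pressure to a fixed finite accuracy is enough to make the order parameters vanish exactly.} Sections 2 to 4 prove this from four general properties of a Euclidean field theory. Section 5 applies it to QCD. That application assumes those properties, together with asymptotic freedom for the leading term of the pressure. I do not construct continuum QCD or prove these assumptions for it.

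Several of the tools are old. The chessboard estimate is due to Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}. Averaging over local rotations is Elitzur's idea \cite{Elitzur}, and cell-by-cell interpolation of lattice gauge fields follows L\"uscher \cite{Luscher}. The cluster expansion is in the spirit of Glimm, Jaffe and Spencer \cite{GJS}, and one-scale criteria for spin systems go back to Simon and Lieb \cite{SL}. The new step is to expand a {\em pure gauge} background, which cannot change the physics, in backgrounds with curvature, whose effect the pressure controls. The resulting criterion needs no regulator, no positive fermion determinant and no decay of gluon correlations.

\section{Reflection Positivity at $T>0$}

Consider a Euclidean theory on a thermal circle times a spatial torus of side $L$. The chemical potentials are zero, and fermions are antiperiodic in all four directions. Let the theory have a global $SU(2)$ symmetry. I couple it to two smooth static sources: a spatial $SU(2)$ gauge field $A=A_i\,dx^i$, and a scalar $M$ in a finite-dimensional real representation. In QCD the $SU(2)$ acts on two left-handed flavours and $M$ is the quark mass matrix. Both sources may be complexified. I call $A$ real when it takes values in $su(2)$.

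A {\em background} $\cB$ consists of $A$, $M$ and possibly some insertions of smeared bosonic local operators. Its unnormalized functional integral is $Z[\cB]$. For $A=0$ and a constant real source $M=mM_0$ with $|M_0|=1$, I write $Z_m>0$ for the partition function and $\langle\cdots\rangle_m$ for thermal averages.

The reflection of a background in a spatial coordinate plane is obtained by taking the mirror images of $A$ and $M$ and complex conjugating them. Each insertion is replaced by its mirrored adjoint. A background is {\em regular} at a plane if, near that plane, there is no insertion, $A$ has no normal component, and $A$ and $M$ are real and independent of the normal coordinate. Either side then joins smoothly to its own reflection.

I assume the following properties.\footnote{They are unaffected by local gauge invariant counterterms for the sources with real coefficients. There is no anomaly in (ii). The group $SU(2)$ has no perturbative anomaly. Witten's global anomaly \cite{Witten} is not seen by static transformations, because the antiperiodic thermal circle bounds a disc.}
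\begin{itemize}
\item[(i)] {\em Analyticity.} $Z$ is holomorphic in parameters on which $A$ and $M$ depend linearly.
\item[(ii)] {\em Covariance.} $Z$ is invariant under translations. It is also invariant under smooth static gauge transformations $u(x)\in SU(2)$, with $A\to u^{-1}Au+u^{-1}du$, $M\to u^{-1}M$ and the corresponding rotation of the insertions.
\item[(iii)] {\em Reflection positivity} \cite{OS}. Let $\cB$ be regular at two antipodal planes. Let $\cB_\pm$ be either half of $\cB$ joined to its own reflection. Then $Z[\cB_\pm]\ge0$ and
\begin{equation}
|Z[\cB]|^2\le Z[\cB_+]\,Z[\cB_-].\label{rp}
\end{equation}
\end{itemize}
Property (iii) is the Schwarz inequality in the Hilbert space obtained by treating the normal coordinate as time.

Now cut the torus into $N^3$ cubic {\em blocks} of side $3\ell$, with $N$ even. Let $B$ be a background on one block, regular at its faces. Repeated reflection extends it to a background $B^\infty$ on the torus. Define
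\begin{equation}
z(B)=\left(Z[B^\infty]/Z_m\right)^{1/N^3}.\label{z}
\end{equation}
Without insertions, $\log z=(3\ell)^3\,\Delta p/T$, where $\Delta p$ is the change of pressure caused by $B^\infty$. The last property says only that free energy densities are finite.
\begin{itemize}
\item[(iv)] {\em Finiteness.} For fixed insertions and bounded $m$, $z(B)$ is bounded uniformly in $L$ on compact finite-dimensional families of sources.
\end{itemize}

If $\cB$ is regular at all block faces and restricts to $B_\Delta$ on the block $\Delta$, the chessboard estimate reads
\begin{equation}
|Z[\cB]|/Z_m\le\prod_\Delta z(B_\Delta).\label{chess}
\end{equation}
Our sources cross the faces, so I check that the standard proof \cite{FILS} still applies. It is enough to treat $N$ slabs stacked in one direction, and then to use that result in the three directions in turn.

Let $\cB_i$ be made by repeated reflection of slab $i$. Consider all smooth backgrounds that agree in each slot $k$ with some $\cB_{i(k)}$. This finite set contains $\cB$ and is closed under the operations in (iii). For $\delta>0$ define on it
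\[
f=|Z|\Big/\prod_{k=1}^N\left(Z[\cB_{i(k)}]+\delta\right)^{1/N}.
\]
By (\ref{rp}), $f(\cB')^2\le f(\cB'_+)f(\cB'_-)$. So if $\cB'$ maximizes $f$, both $\cB'_\pm$ do too. Reflecting a maximizer at one end of a run of $r$ equal labels gives a maximizer with a run of length at least $\min(2r,N)$. Hence some $\cB_i$ is a maximizer, and there $f\le1$. Letting $\delta\to0$ proves the slab inequality, and so (\ref{chess}).

\section{Disoriented Backgrounds}

Chang pictured hot matter as a patchwork of domains with different chiral orientations. I will impose such a patchwork from outside, by a gauge transformation. Set $\ell=1$ and draw the unit cubic lattice on the torus. Put
\[
\xi=\e^{2\pi i/3},\qquad \kappa={\rm diag}(\xi,\xi^{-1})\in SU(2).
\]
Let $\eta$ assign an element of $\Z_3$ to each vertex, and let $\theta$ assign one to each positively oriented bond. Write $d\eta$ for the bond variables formed by the differences of $\eta$.

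\medskip\noindent{\bf Lemma 1.} {\em There are smooth $SU(2)$ valued functions $u[\eta]$ and smooth real gauge fields $A[\theta]$ with these properties.
\begin{itemize}
\item[(a)] Within distance $1/4$ of a lattice plane, they are independent of the normal coordinate, and $A[\theta]$ has no normal component. On the cube $|x-v|_\infty\le1/4$ around a vertex $v$, $u[\eta]=\kappa^{\eta_v}$ and $A[\theta]=0$.
\item[(b)] On a closed unit cube they depend only on the variables of that cube, by a translation invariant rule. Changing $\eta_w$, or $\theta_b$ on a bond ending at $w$, changes them only where $|x-w|_\infty<3/4$.
\item[(c)] If $\theta=d\eta$ on a closed unit cube, then $A[\theta]=u[\eta]^{-1}du[\eta]$ there.
\end{itemize}}

\noindent{\em Proof.} On a closed cell $[0,1]^k$, with $k\le3$, let $I_j$ denote linear interpolation between the faces $y_j=0$ and $y_j=1$. The operator $1-\prod_j(1-I_j)$ uses only boundary values. It extends any compatible smooth data on the faces to a smooth function on the cell.

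Regard $SU(2)$ as the unit sphere in ${\mathbb R}^4$. A boundary map into this sphere extends in this way to a map $G$ into ${\mathbb R}^4$. Let $\beta(y)=\prod_jy_j(1-y_j)$. On the open cell, the smooth map $-G/\beta$ omits some point $a\in{\mathbb R}^4$, because $k<4$. So $G+\beta a$ never vanishes, and $(G+\beta a)/|G+\beta a|$ extends the boundary map within $SU(2)$.

Define $\hat u[\eta]$ by induction on the dimension of the cell, starting from $\kappa^{\eta_v}$ at vertices. For each orientation of cell, choose one extension for each $\eta$ that vanishes at its lowest corner. Define the rest by
\begin{equation}
\hat u[\eta+c]=\kappa^c\,\hat u[\eta]\qquad(c\ \mbox{constant}).\label{equiv}
\end{equation}
This agrees with the boundary values, which obey (\ref{equiv}) by induction.

Define $\hat A[\theta]$ by the same induction. If $\theta=d\eta$ on a cell, put $\hat A=\hat u[\eta]^{-1}d\hat u[\eta]$ there. By (\ref{equiv}) this does not depend on the choice of $\eta$, and it has the correct restriction to each face. Otherwise extend the component $\hat A_i$ from the faces tangent to direction $i$, using $1-\prod_{j\ne i}(1-I_j)$.

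Finally choose a smooth nondecreasing $\phi$ with $\phi(y+1)=\phi(y)+1$ and $\phi=0$ on $[-1/4,1/4]$. Let $u$ and $A$ be the pullbacks of $\hat u$ and $\hat A$ under $x\mapsto(\phi(x_1),\phi(x_2),\phi(x_3))$. This map sends a neighbourhood of every point into a single closed cell, so the pullbacks are smooth. It flattens a neighbourhood of each lattice plane onto that plane, which gives (a). A variable at or next to $w$ affects only cells containing $w$, which gives (b). Property (c) holds by construction. $\Box$

\medskip
For vertex variables $\zeta$, put $M[\zeta]=u[\zeta]^{-1}M_0$. The background $(A[d\eta],mM[\eta])$ is then a gauge transform of $(0,mM_0)$.

Fix $\mu>0$ and the number
\begin{equation}
\rho=1+(2304\,\e^9)^{64}.\label{rho}
\end{equation}
A {\em probe} is a background on the block $[0,3]^3$ of the form
\begin{equation}
\begin{aligned}
A&=A[\theta]+t\,(A[\theta']-A[\theta]),&\quad |t|&\le\rho,\\
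M&=mM[\zeta]+s\,(M[\zeta']-M[\zeta]),& |s|&\le2\mu,
\end{aligned}\label{probe}
\end{equation}
with $t$ and $s$ complex. Here $\theta'$ differs from $\theta$ on at most one bond, which ends at one of the eight interior vertices of the block. Likewise $\zeta'$ differs from $\zeta$ on at most one interior vertex. By Lemma 1 the complex terms vanish near the faces, so probes are regular there. They form a compact finite-dimensional family, and its gauge field part is the same for all theories. Probes at a general $\ell$ are obtained by dilation.

\section{Restoration Criterion}

Let $\cO$ and $\cO'$ be bosonic local operators belonging to finite-dimensional multiplets. Smear them inside the spatial cube $(0,\ell/4)^3$, with any smearing in Euclidean time. Write $\cO'(x)$ for the translate of $\cO'$ by a nonzero $x\in\ell\Z^3$, and $|x|$ for the distance along the lattice.

\medskip\noindent{\bf Theorem.} {\em Assume (i)--(iv). Suppose there are $\ell,\mu>0$ such that
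\begin{equation}
\log z(B)\le1\quad\mbox{for every probe }B,\label{crit}
\end{equation}
for all real $|m|\le\mu$, all unit $M_0$ and all large $L\in6\ell\,{\mathbb N}$. If $\cO$ has no $SU(2)$ singlet component, then
\begin{equation}
|\langle\cO\rangle_m|\le C\,\frac{|m|}{\mu},\qquad
|\langle\cO\,\cO'(x)\rangle_m|\le C\left(\e^{-|x|/\ell}+\frac{|m|}{\mu}\right),\label{result}
\end{equation}
with $C$ independent of $L$, $m$ and $x$.}

\medskip\noindent{\em Proof.} Set $\ell=1$. I treat the two-point function. For $\langle\cO\rangle_m$, omit $\cO'$, so that only the case $x\notin V$ below occurs.

In a multiplet of spin $j>0$, $\kappa$ has the eigenvalues $\xi^{2j}$ and $\xi^{2j-2}$, which cannot both be 1. The rotations of any one nonzero vector span the multiplet. So $\cO$ is a finite sum of rotated eigenvectors of $\kappa$ with eigenvalue different from 1. A global rotation can be moved onto $\cO'$ and $M_0$. We may therefore assume that $\cO$ and $\cO'$ have definite $\Z_3$ charges $q\neq0$ and $q'$.

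\medskip\noindent{\em The expansion.} Define
\[
W(\theta,\zeta)=Z\big[A[\theta],\,mM[\zeta];\,\cO\,\cO'(x)\big]\big/Z_m .
\]
By Lemma 1(a), $u[\eta]$ is constant on the support of each insertion. With a suitable sign convention for the charges, covariance gives, for every $\eta$,
\begin{equation}
\langle\cO\,\cO'(x)\rangle_m=\chi(\eta)\,W(d\eta,\eta),\qquad\chi(\eta)=\xi^{q\eta_0+q'\eta_x}.\label{cov}
\end{equation}

Let $P_b$ average a function of $\theta$ over $\theta_b$, and let $Q_b=1-P_b$. These operators commute. Expand $1=\prod_b(P_b+Q_b)$, and group the terms by the connected cluster $S$ of $Q$-bonds attached to the origin. Let $V$ be the vertex set of $S$, with $V=\{0\}$ if $S$ is empty. Let $\partial S$ be the set of other bonds that touch $V$. The bonds that do not touch $V$ sum back to 1, so
\[
W=\sum_SW_S,\qquad W_S=\prod_{b\in S}Q_b\prod_{b\in\partial S}P_b\;W .
\]
Averaging (\ref{cov}) uniformly over $\eta$ gives the finite sum
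\begin{equation}
\langle\cO\,\cO'(x)\rangle_m=\sum_SX_S,\qquad X_S={\rm E}_\eta\left[\chi(\eta)\,W_S(d\eta,\eta)\right].\label{sum}
\end{equation}

Put $n=|V|$. If $x\in V$ then $n>|x|$. If $x\notin V$, change variables by adding 1 to $\eta$ on $V$. This multiplies $\chi$ by $\xi^q$. It changes $d\eta$ only on bonds of $\partial S$, on which $W_S$ does not depend. Hence
\begin{equation}
(\xi^{-q}-1)\,X_S={\rm E}_\eta\Big[\chi(\eta)\big(W_S(d\eta,\eta+1_V)-W_S(d\eta,\eta)\big)\Big].\label{shift}
\end{equation}
Here $|\xi^{-q}-1|=\sqrt3$. The difference on the right telescopes into $n$ terms, each of which changes $\zeta$ at a single vertex $v\in V$. I estimate these terms separately. In the case $x\in V$ there is no such difference, and I put $v=0$.

\medskip\noindent{\em The choice of blocks.} The grid of blocks has 27 possible positions on the lattice. In eight of them $v$ is an interior vertex of a block. Any other vertex is also interior in at least one of these eight, since in each direction it rules out at most one of the two available positions. So in one of them at least $n/8$ vertices of $V$ are interior. A block has eight interior vertices, so at least $n/64$ blocks have an interior vertex in $V$.

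If $n\ge2$, choose in each such block one bond of $S$ ending at such a vertex. If $n=1$, choose none. This gives a set $S'\subset S$ with
\[
|S'|\ge(n-1)/64 .
\]

\medskip\noindent{\em The small factors.} Each $P_b$ is an average of evaluations. Each $Q_b$ is an average of differences between two values of $\theta_b$. Keep the differences for $b\in S'$, and use the triangle inequality for the other bonds of $S$. Since $|S|\le3n$, this costs at most $8^n$. What remains is a multiple difference of $W$, at configurations with $\theta=d\eta$ outside $S\cup\partial S$ and $\zeta=\eta$ outside $V$.

By Lemma 1(b), the changes of $A$ caused by the bonds of $S'$ lie inside different blocks and are independent of one another. Interpolate each linearly with a parameter $t_b$, as in (\ref{probe}). For a holomorphic function $H$,
\[
|H(1)-H(0)|=\left|\oint_{|t|=\rho}\frac{dt}{2\pi i}\,\frac{H(t)}{t(t-1)}\right|\le\frac{\max_{|t|=\rho}|H|}{\rho-1}.
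\]
The change of $M$ at $v$, if present, also lies inside one block. It is the difference between $s=m$ and $s=0$ in (\ref{probe}), and in the same way
\[
|H(m)-H(0)|\le\frac{|m|}{\mu}\max_{|s|=2\mu}|H| .
\]

We are left with $Z[\cB]/Z_m$ for backgrounds that restrict to a probe on every block, apart from the two insertions. Apply (\ref{chess}). There are three kinds of blocks.
\begin{itemize}
\item At most two blocks contain an insertion. By (iv) they give a constant.
\item At most $8n$ others contain a vertex of $V$ in their closure. By (\ref{crit}) each gives at most $\e$.
\item On every remaining block, $B=(A[d\eta],mM[\eta])$. Then $B^\infty$ is the gauge transform of $(0,mM_0)$ by the repeated reflection of $u[\eta]$, which is smooth by Lemma 1(a). So $z(B)=1$ {\em exactly}.
\end{itemize}
The last point removes all dependence on the volume. Altogether,
\begin{equation}
|X_S|\le C\,(8\e^8)^n\,(\rho-1)^{-(n-1)/64}\times
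\begin{cases}1,&x\in V,\\ n|m|/\mu,&x\notin V.\end{cases}\label{term}
\end{equation}

\medskip\noindent{\em The sum.} A walk of $2(n-1)$ steps from the origin can traverse a spanning tree of $S$. So there are at most $36^n$ vertex sets of size $n$. Each spans at most $3n$ bonds, so there are at most $288^n$ clusters. By (\ref{rho}),
\[
288^n\,(8\e^8)^n\,(\rho-1)^{-(n-1)/64}=2304\,\e^9\,\e^{-n}.
\]
The sum (\ref{sum}) is therefore bounded by a constant times
\[
\sum_{n>|x|}\e^{-n}+\frac{|m|}{\mu}\sum_{n\ge1}n\,\e^{-n},
\]
which proves (\ref{result}). $\Box$

\medskip
Read backwards, the theorem says that a broken non-abelian symmetry cannot hide. However small its order parameter, there is at {\em every} length $\ell$ a probe that shifts the free energy of a block by more than $T$.

A broken $U(1)$ can hide. A phase field with Lagrangian $\frac12f^2(\partial\varphi-A)^2$ breaks $U(1)$ at every $T$. Its free energy in a periodic static field of zero mean is $\frac12f^2\int A_\perp^2$, where $A_\perp$ is the transverse part. On any bounded family of probes this gives $\log z=O(f^2\ell/T)$, which is arbitrarily small for small $f$. The step that fails is Lemma 1, since a loop in $U(1)$ need not bound a disc.

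\section{Hot QCD Pressure}

Take an asymptotically free $SU(N_c)$ gauge theory with $N_f\ge2$ light quarks. Normalize the mass and the counterterms for the sources at the scale $T$. Put $K=\ell T$, and let $z_{\rm free}$ be (\ref{z}) for free quarks.

\medskip\noindent{\bf Lemma 2.} {\em For large $K$ and then small $\mu\ell$, every probe satisfies
\begin{equation}
|\log z_{\rm free}(B)|\le C_1/K+C_2(K)\,\mu\ell ,\label{free}
\end{equation}
uniformly in $L$, $|m|\le\mu$ and $M_0$. The constant $C_1$ does not depend on $K$.}

\medskip\noindent{\em Proof.} Set $\ell=1$, so that $T=K$, and first take $M=0$. The reflected probes are smooth, with each derivative of $A$ bounded independently of $K$ and $L$. The $N_c$ doublets are governed by the Weyl operator
\[
h=-i\sigma_i(\partial_i+A_i)=h_1+ih_2 ,
\]
where $h_1$ and $h_2$ are Hermitian and $\|h_2\|\le C$. Thus ${\rm Re}\,h^2=h_1^2-h_2^2\ge-C^2$. Let $h_0$ be the operator at $A=0$. Pairing the frequencies $\pm\omega$, with $\omega=\pi K,3\pi K,\dots$, gives the regulated determinant
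\begin{equation}
\log\frac{Z[A]}{Z[0]}=-N_c\int_{\Lambda^{-2}}^\infty\frac{d\tau}{\tau}\sum_{\omega>0}\e^{-\tau\omega^2}\,
{\rm Tr}\left(\e^{-\tau h^2}-\e^{-\tau h_0^2}\right).\label{pt}
\end{equation}

We have $h^2=-(D^2+E)$, with $D_i=\partial_i+A_i$ and $E=\frac i2\epsilon_{ijk}\sigma_kF_{ij}$. For such an operator the first two non-trivial integrated heat kernel coefficients are the traces of $E$ and of $\frac12E^2+\frac1{12}F_{ij}F_{ij}$ \cite{heat}. Taking the spin trace gives
\begin{equation}
{\rm Tr}\left(\e^{-\tau h^2}-\e^{-\tau h_0^2}\right)=-\frac{\tau^2}{3(4\pi\tau)^{3/2}}\int d^3x\;\tr F_{ij}F_{ij}+R(\tau),\label{hk}
\end{equation}
with $|R(\tau)|\le C'L^3\tau^{3/2}\e^{C'\tau}$. For $\tau\le1$ this is the usual remainder of the expansion. For $\tau\ge1$ it follows from $\|\e^{-\tau h^2}\|\le\e^{C^2\tau}$ and the $O(L^3)$ trace norm of $\e^{-h^2}$.

As $\Lambda\to\infty$, the first term of (\ref{hk}) contributes to (\ref{pt})
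\[
\frac{N_c}{48\pi^2K}\left(\log\frac{\Lambda}{T}+{\rm const}\right)\int d^3x\;\tr F_{ij}F_{ij}.
\]
The counterterm removes the logarithm and leaves $O(L^3/K)$. For $\pi^2K^2>2C'$ the remainder contributes at most a constant times
\[
L^3\sum_{\omega>0}(\omega^2-C')^{-3/2}=O(L^3/K^3).
\]
Dividing by the number of blocks gives the first term of (\ref{free}).

Now include $M$, which is $O(\mu)$ together with its derivatives. The propagator in the field $A$ obeys $\|(i\omega+h)^{-1}\|\le(|\omega|-C)^{-1}$, so the expansion in $M$ has no infrared divergence. The terms of order five and higher are ultraviolet finite and are bounded by $L^3$ times a geometric series in $\mu$. The finitely many lower terms are $O(\mu L^3)$ after their local counterterms are subtracted. The same holds for $\log(Z_m/Z_0)$. This gives the second term of (\ref{free}). $\Box$

\medskip
The one dynamical assumption is the Stefan-Boltzmann law in these backgrounds. For fixed large $K$ and fixed small $\mu/T$, it reads
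\begin{equation}
\lim_{T\to\infty}\;\limsup_{L\to\infty}\;\sup_{B,\,m,\,M_0}\big|\log z(B)-\log z_{\rm free}(B)\big|=0 .\label{SB}
\end{equation}
Since $\log z=27K^3\Delta p/T^4$, this says that the leading $T^4$ term of the pressure is that of the free gas.

It is what asymptotic freedom gives in the standard treatment of hot QCD \cite{GPY,BN}. The probes couple only to quarks, which are hard modes. The Polyakov loop is held at its usual minimum by a potential of order $T^4$, which the probes barely disturb at large $K$. The first correction to the pressure is of order $g^2(T)\,T^4$, and the magnetic sector enters at order $g^6T^4$. I use (\ref{SB}) as a hypothesis, and these remarks are only its motivation.

The hypothesis does not presuppose the answer. It is blind to any effect of size $o(T^4)$. Such effects include instantons, and also the Goldstone response of a hypothetical condensate with decay constant $f_\pi\ll T$. As the $U(1)$ example shows, a pressure of this kind can coexist with a broken symmetry.

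\medskip\noindent{\bf Corollary.} {\em Suppose QCD with $N_f\ge2$ satisfies (i)--(iv) and (\ref{SB}) for the $SU(2)$ groups acting on pairs of left-handed or of right-handed flavours. Then there are $T_0<\infty$ and $K<\infty$ such that the following holds for every $T>T_0$, with $\ell=K/T$. If $\cO$ has no singlet component under $SU(N_f)_L\times SU(N_f)_R$, then
\begin{equation}
\limsup_{L\to\infty}|\langle\cO\rangle_m|=O(m),\qquad
|\langle\cO\,\cO'(x)\rangle_{m=0}|\le C\,\e^{-T|x|/K},\label{qcd}
\end{equation}
the second bound being uniform in $L$.}

\medskip\noindent{\em Proof.} Choose $K$, and then $\mu\ell$, so that each term of (\ref{free}) is at most $1/4$. By (\ref{SB}) there is a $T_0$ above which $\log z\le\log z_{\rm free}+1/2$ for all large $L$. So (\ref{crit}) holds for each of the $SU(2)$ groups.

These groups generate the chiral group, so an operator invariant under all of them is a chiral singlet. Taking orthogonal complements in the multiplet of $\cO$, we can write $\cO$ as a sum of operators, each with no singlet component under one of the groups. The theorem applies to each term. $\Box$

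\medskip
The proof needed only a one-sided bound, with the fixed tolerance $1/2$. It also made no use of the colour group beyond the number of doublets. Under the same hypotheses, therefore, {\em a non-abelian symmetry carried only by fermions cannot stay broken at arbitrarily high temperature in an asymptotically free theory.} In the models of \cite{Weinberg,BMSW,HS} the fields that order are scalars. Their static modes have no Matsubara gap, and Lemma 2 does not apply to them.

\section{Pion Screening}

I close with the pion. Its field $\bar\psi i\gamma_5\tau^a\psi$ is a chiral non-singlet. By (\ref{qcd}) its screening mass in the chiral limit is at least $T/K$.

The chiral currents are non-singlets too. A phase with Goldstone bosons has a static current correlator with the tail $f_\pi^2\,T\,\partial_i\partial_j(1/4\pi r)$, up to normalization, where $f_\pi$ is the spatial decay constant. So $f_\pi=0$ exactly above $T_0$. This excludes an equilibrium disoriented condensate with any nonzero stiffness, whether or not $\qq$ averages to zero.

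Chang proposed that a massless pion could carry a halo, and so appear screened. His retarded function is
\[
D_{\rm ret}=\theta(-t)\left\{\delta(t^2-r^2)+\frac Tr\,\theta(t^2-r^2)\left[\e^{-T|t-r|}+\e^{-T|t+r|}\right]\right\}.
\]
Its static response is
\begin{equation}
\int dt\;D_{\rm ret}=\frac1r\left(\frac32+\e^{-2Tr}\right).
\end{equation}
The halo leaves the $1/r$ tail in place, so this function is incompatible with (\ref{qcd}). Strongly damped remnants of the pion, such as the thermoparticles of \cite{thermo}, are not excluded. They can exist in a symmetric phase.

The result has definite limits. It says nothing about the anomalous $U(1)_A$ or about nonzero baryon density. The constant $\rho$ is enormous, and so are the resulting $K$ and $T_0$. I have therefore obtained neither a useful estimate of $T_c$ nor the screening mass $2\pi T$ expected from perturbation theory \cite{LV}. What the argument does show, under the stated hypotheses, is that $T_c$ is finite and that no chiral order survives at high temperature, however faint.

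\end{document}
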